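\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\chp}{\chi_{\mathrm P}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{The Optimal Error Term for Online List Colouring\\ of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wang and Zeng recently showed that the choice number of $G=G(n,p)$ is asymptotic to its chromatic number whenever $d=np\to\infty$. Guo and Wang extended this to the paint number $\chp$, with relative error $O(\log\log d/\log d)$. We square this error term: for all $p$ with $d\to\infty$, with high probability,
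$$
\ch(G)\le\chp(G)\le\left(1+O\left(\Bigl(\frac{\log\log d}{\log d}\Bigr)^{2}\right)\right)\chi(G).
$$
As a bound on $\chp$ valid for all $p$, this is optimal up to the implied constant. For every fixed $p>1-e^{-2}$ and a set of $n$ of positive lower density, we show that $\chp(G)-\chi(G)$ has order exactly $n(\log\log n)^2/(\log n)^3$.

The upper bound comes from a deterministic theorem which converts a given colouring into an online strategy. The lower bound exploits the rigidity of colourings whose classes have almost maximum size.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{choice number} $\ch(G)$ is the smallest $k$ for which $G$ can be properly coloured whenever each vertex must take its colour from a prescribed list of $k$ colours~\cite{ERT}. Schauz~\cite{Schauz} and Zhu~\cite{Zhu} introduced a game in which the lists are disclosed one colour at a time. Every vertex starts with $k$ tokens. In each round, Lister \emph{offers} a nonempty set of uncoloured vertices, Painter colours an independent subset of the offer, and every other offered vertex is \emph{charged} one token. Painter loses if an uncoloured vertex runs out of tokens, and she wins if all vertices get coloured. The \emph{paint number} $\chp(G)$ is the smallest $k$ for which she has a winning strategy. Every graph satisfies $\chi(G)\le\ch(G)\le\chp(G)$.

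We compare these parameters for $G=G(n,p)$. Logarithms are natural, and throughout
\[
d=np,\qquad D=\log d,\qquad \lambda=\log\frac1{1-p}.
\]
Alon, Krivelevich and Sudakov~\cite{AKS} conjectured that $\ch(G)\sim\chi(G)$ with high probability whenever $d\to\infty$. Kahn had proved this for $p=1/2$ (see~\cite{Alon}), and further ranges were treated in~\cite{Kriv,KSVW}. Frieze, Mitsche, P\'erez-Gim\'enez and Pra{\l}at~\cite{FMPP} obtained the same conclusion for $\chp$ when $n^{-1/3+o(1)}\le p\le1-\Omega(1)$. Wang and Zeng~\cite{WZ} proved the full conjecture. They asked how large the gap between the parameters is, and whether their theorem holds online. Guo and Wang~\cite{GW} then showed that, with high probability,
\[
\chp(G)/\chi(G)\le1+O(\log D/D).
\]
They reduced the error to $O(1/D)$ for $p$ bounded away from one, and to $O(1/D^2)$ for $\lambda>40\log D$. As far as we know, these are also the best general bounds available for the choice number. Our main theorem is the following.

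\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $p=p(n)\in(0,1)$ and $d=np\to\infty$, then with high probability $G=G(n,p)$ satisfies
\[
\chi(G)\le\ch(G)\le\chp(G)\le\left(1+C\Bigl(\frac{\log\log d}{\log d}\Bigr)^{2}\right)\chi(G).
\]
\end{theorem}

For fixed $p$, Heckel~\cite{Heckel} determined $n/\chi(G)$ up to an additive $o(1)$. Theorem~\ref{thm:main} is accurate enough to transfer her result to both list parameters. For instance, if $p\le1-e^{-2}$ is fixed and $b=1/(1-p)$, then with high probability $\ch(G)$ and $\chp(G)$ both have the form
\[
\frac{n}{2\log_bn-2\log_b\log_bn-2\log_b2+o(1)}.
\]

The error term for $\chp$ is attained, including the iterated logarithms. Let $\mu_a=\binom nae^{-\lambda\binom a2}$ be the expected number of independent $a$-sets.

\begin{theorem}\label{thm:lower}
Fix $p\in(1-e^{-2},1)$ and $\kappa>0$. Let $n\to\infty$ through integers for which some $a=a(n)$ satisfies
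\begin{equation}\label{eq:range}
n^{1+2/\lambda+\kappa}\le\mu_a\le n^{2-\kappa}.
\end{equation}
Then, with high probability, $G=G(n,p)$ satisfies
\[
\chp(G)-\chi(G)=\Theta\left(\frac{n(\log\log n)^2}{(\log n)^3}\right).
\]
\end{theorem}

For large $a$ and fixed $\theta$, the equation $\mu_a=n^\theta$ holds at $\log n=\lambda(a-1+\theta)/2+\log a-1+o(1)$. So if $2\kappa<1-2/\lambda$, then~\eqref{eq:range} is satisfied by a set of $n$ of positive lower density.

The deterministic results in~\cite{WZ,GW} start from a colouring whose classes have at most one vertex more than the independent sets that are available in all large subsets. We use the same starting point, but allow the two sizes to differ by a factor $1-\eps$. Ignoring the colouring would then cost a relative error of order $\eps$. The next theorem shows that the cost can be reduced to order $\eps^2$.

\begin{theorem}\label{thm:lifting}
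Let $\eps>0$ be sufficiently small and put $\delta=\eps^{10}$. Let $G$ be an $n$-vertex graph with a proper colouring into $k\ge\delta^{-2}$ nonempty classes, each of size at most $A$. Assume the following.
\begin{enumerate}[(i)]
\item Every set of at least $\delta n$ vertices contains an independent set of size at least $(1-\eps)A$.
\item For every set $S$ of at least $\delta n$ vertices, there are at most $\delta k$ classes $I$ such that $|I\cap S|\le A/10$ and $I\cap S$ lies in no independent subset of $S$ of size at least $A/3$.
\item For every $x\ge\delta$, every nonempty set of at most $xn$ vertices induces a subgraph of average degree less than $xk/\eps^2$.
\end{enumerate}
Then $\chp(G)\le(1+150\eps^2)k$.
\end{theorem}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:overview} describes the ideas. Section~\ref{sec:large} checks the hypotheses of Theorem~\ref{thm:lifting} for random graphs, and Section~\ref{sec:lifting} proves that theorem. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof} and prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

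\section{Proof overview}\label{sec:overview}

\noindent\textbf{Painter's strategy.}
Take an optimal colouring with $k$ classes of size at most $A$, and suppose that all large sets contain independent sets of size $r=(1-\eps)A$. Painter usually picks a random unused class and colours its offered vertices. The rest of the class is left over and is coloured at the end, $r$ vertices at a time. Leftover vertices have saved tokens by not being offered. However, up to $A$ of them may arise per saved token, and only $r$ can be coloured.

To repair this, Painter sets aside a reserve of $O(\eps k)$ classes. When enough of the reserve is offered, she colours $r$ of its vertices with probability $20\eps$. Such a move creates no leftovers, so their density drops by the required factor. Breaking up the reserve wastes only $O(\eps^2k)$ colours.

Lister may respond by withholding the reserve. Then the reserve saves tokens faster than the other vertices do, and it can be postponed until the leftovers have been coloured. This fails only if almost all other vertices are withheld too. In that case the offered part of a class is small, and Painter enlarges it by $\Omega(A)$ further vertices. After $O(\eps k)$ such rounds she is far enough ahead to abandon the colouring.

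\medskip
\noindent\textbf{Lister's strategy.}
Under~\eqref{eq:range} we have $\chi(G)\approx n/a$, and there are almost no independent sets larger than $a$. Lister offers everything until a small constant fraction of the graph remains. The remainder then has an essentially unique efficient colouring. Next he withholds $j=\Theta(\log\log n)$ vertices from each of its classes, in rotation. This produces $\Theta(jn/a)$ leftover vertices, which form a random-like set of density $\Theta(j/a)$. Most colour classes that cover them fall short of $a$ by $\Omega(\log\log n)$ vertices, and this costs $\Omega(j^2n/a^3)$ colours.

\section{Large independent sets}\label{sec:large}

The aim of this section is the following proposition.

\begin{proposition}\label{prop:hyp}
Suppose that $d\to\infty$ and $\lambda\le40\log D$. Put
\[
\eps=62\log D/D,\qquad \delta=\eps^{10},\qquad A=\lceil 2D/\lambda\rceil.
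\]
With high probability, every optimal colouring of $G(n,p)$ satisfies the hypotheses of Theorem~\ref{thm:lifting}.
\end{proposition}

For these parameters and large $n$ we have $A\to\infty$, $\delta\ge D^{-10}$ and $n/A\ge d/(3D)$. The last bound uses $\lambda\ge p$.

\subsection{Uniform independent sets}

We quote two estimates.

\begin{lemma}[Guo and Wang~{\cite[Theorem~1.2(a)]{GW}}]\label{lem:tail}
There is a constant $M_0$ such that, if $mp\ge M_0$ and $r=\lfloor2(\log(mp)-\log\log(mp)-11)/\lambda\rfloor\ge2$, then $\Prob(\alpha(G(m,p))<r)\le e^{-m/96}$.
\end{lemma}

\begin{lemma}[Bollob\'as~{\cite[Theorem~5]{Bol}}]\label{lem:bol}
For integers $2\le r\le m\le t$,
\[
\Prob(\alpha(G(t,p))<r)\le\Prob(\alpha(G(m,p))<r)^{t(t-1)/(m(m-1))}.
\]
\end{lemma}

They combine by the amplification argument of Wang and Zeng~\cite{WZ}. No upper bound on $\lambda$ is needed here.

\begin{lemma}\label{lem:uniform}
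Let $d\to\infty$ and $d^{-1/4}\le x=x(n)\le1$. With high probability, every set of at least $xn$ vertices of $G(n,p)$ contains an independent set of size at least
\[
\frac2\lambda\bigl(D-2\log(1/x)-2\log D\bigr)-1.
\]
\end{lemma}

\begin{proof}
Take $t=\lceil xn\rceil$ and $m=\lfloor x^2n/100\rfloor$, so that $mp\to\infty$. For large $n$, the integer $r$ in Lemma~\ref{lem:tail} is at most $m$ and at least the displayed quantity. We may assume $r\ge2$. By Lemmas~\ref{lem:tail} and~\ref{lem:bol}, a given $t$-set contains no independent $r$-set with probability at most $\exp(-t^2/(96m))\le e^{-n}$. There are at most $2^n$ such sets.
\end{proof}

\subsection{The extension lemma}

\begin{lemma}\label{lem:extend}
In the setting of Proposition~\ref{prop:hyp}, let $\ell=\lceil\delta n/A\rceil$. With high probability the following holds. For all disjoint sets $P_1,\dots,P_\ell$ of size at most $A/10$ and every set $S$ with $|S|\ge\delta n$, there is an $i$ such that $S\setminus P_i$ contains an independent set of size at least $A/3$ with no neighbour in $P_i$.
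\end{lemma}

\begin{proof}
The set $W=S\setminus\bigcup_iP_i$ has at least $\delta n/2$ vertices. Fix $W,P_1,\dots,P_\ell$, and count the pairs $(v,i)$ for which $v\in W$ has no neighbour in $P_i$. These events are independent, and each has probability at least $e^{-\lambda A/10}\ge d^{-1/5}D^{-4}$. The mean of the count is thus at least $2\ell nd^{-1/4}$. By the Chernoff bound, the count is below $\ell nd^{-1/4}$ with probability at most $\exp(-\ell nd^{-1/4}/4)$.

There are at most $(\ell+2)^n$ choices of the sets, and $\ell\ge d/D^{12}$. So, with high probability, for every choice some $P_i$ has at least $nd^{-1/4}$ common non-neighbours in $W$. By Lemma~\ref{lem:uniform} with $x=d^{-1/4}$, they contain an independent set of size $(1/2-o(1))A$.
\end{proof}

\subsection{Checking the hypotheses}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Since $\lambda/p\le1+\lambda$,
\[
\mu_{A+1}\le\left(\frac{en}{A}e^{-\lambda A/2}\right)^{A+1}\le\left(\frac{e(1+\lambda)}{2D}\right)^{A+1}=o(1).
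\]
Hence, with high probability, all colour classes have size at most $A$, and $k=\chi(G)\ge n/A\ge d/(3D)\ge\delta^{-2}$.

Lemma~\ref{lem:uniform} with $x=\delta$ gives independent sets whose size falls short of $A$ by at most $44(\log D)/\lambda+2\le\eps A$. This is~(i). If~(ii) failed for $S$, there would be at least $\lceil\delta n/A\rceil$ exceptional classes, and their intersections with $S$ would contradict Lemma~\ref{lem:extend}.

For~(iii), let $1\le s\le n$ and $\xi=\max\{s/n,\delta\}$. The expected number of $s$-sets spanning at least $4\xi ds$ edges is at most
\[
\left(\frac{en}s\right)^s\left(\frac{es}{8\xi n}\right)^{4\xi ds}\le\left(\frac e\delta\left(\frac e8\right)^{4\delta d}\right)^s.
\]
The sum over $s$ tends to zero. Thus, for $x\ge\delta$, sets of at most $xn$ vertices have average degree less than $8xd\le xk/\eps^2$.
\end{proof}

\section{From colourings to online list colourings}\label{sec:lifting}

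\subsection{Excusing offers}

In the \emph{relaxed game} with \emph{allowance} $E$, Painter may \emph{excuse} any offered vertices that she does not colour. An excused vertex is not charged in that round. She must keep the total number of excuses below $E$. Excuses, and the priority set in the next proof, are adapted from Guo and Wang~\cite[Lemmas~2.1 and~3.1]{GW}.

\begin{lemma}\label{lem:excuse}
Let $K,\Delta,z$ be positive integers. Suppose that every nonempty set of at most $2z$ vertices induces a subgraph of $G$ of average degree less than $\Delta$. If Painter wins the relaxed game with $K$ tokens and allowance $\Delta z$, then $\chp(G)\le K+3\Delta$.
\end{lemma}

\begin{proof}
Painter simulates the relaxed game and maintains an ordered set $P$, initially empty. After each round she adds to $P$ the vertices that have received $\Delta$ excuses. Then, while some vertex outside $P$ has at least $\Delta$ neighbours in $P$, she adds it as well. Fewer than $z$ vertices are ever added for the first reason. If $|P|$ reached $2z$, the first $2z$ vertices added would span at least $\Delta z$ edges, which is impossible. So $|P|<2z$.

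The vertices added after one round form a \emph{batch}. Painter places each batch after the earlier ones, and orders it so that each vertex has fewer than $\Delta$ earlier neighbours within the batch. The degree hypothesis makes this possible. Each vertex also has fewer than $\Delta$ neighbours in earlier batches, and each vertex outside $P$ has fewer than $\Delta$ neighbours in $P$.

Given an offer $S$, she selects an independent set $J$ greedily along the order of $S\cap P$. She submits $S\setminus(P\cup N(J))$ to the simulation, if this set is nonempty, and colours $J$ together with the simulated answer. If an offered vertex $v$ is neither submitted nor in $J$, then a neighbour of $v$ lies in $J$, and this neighbour precedes $v$ if $v$ ever enters $P$. There are fewer than $2\Delta$ such neighbours, and each lies in $J$ at most once. In the simulation, $v$ is charged fewer than $K$ times and excused at most $\Delta$ times. So $v$ loses fewer than $K+3\Delta$ tokens.
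\end{proof}

\subsection{The completion lemma}

Fix $r$, and let $N(T)$ be the number of uncoloured vertices with at most $T$ tokens. Call a position \emph{safe} if $N(T)\le rT$ for all integers $T\ge0$. In a safe position every uncoloured vertex has a token. The following is the earliest-deadline rule from scheduling.

\begin{lemma}\label{lem:safe}
Suppose that every set of $h$ vertices contains an independent $r$-set. In a safe position, Painter can answer any offer of at least $h$ vertices by colouring $r$ vertices and excusing fewer than $h$, so that the position stays safe.
\end{lemma}

\begin{proof}
She takes the $h$ offered vertices with the fewest tokens, colours $r$ of them and excuses the other $h-r$. If no vertex with $T+1$ tokens is charged, then $N(T)$ does not increase. Otherwise all $r$ coloured vertices had at most $T+1$ tokens, and the new value of $N(T)$ is at most $N(T+1)-r\le rT$.
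\end{proof}

\subsection{From a given colouring to a winning strategy}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Set
\[
r=\lceil(1-\eps)A\rceil,\quad h=\lceil\delta n\rceil,\quad g=\lceil140\eps^2k\rceil,\quad \Delta=\lceil\eps^2k\rceil,\quad z=\lfloor\eps^4n/2\rfloor.
\]
By~(iii) and Lemma~\ref{lem:excuse}, it is enough to win the relaxed game with $k+g$ tokens and allowance $\Delta z$. This game is finite, so one player has a deterministic winning strategy. We fix any deterministic strategy of Lister and beat it with positive probability.

\step{Step 1: The strategy.}
An offer $S$ is \emph{small} if $|S|<2h$. By~(iii) and Tur\'an's theorem, it then contains an independent set of size at least $|S|/(4\eps^8k)$. Painter colours this set and excuses the rest of $S$. Small offers cost no tokens and at most $4\eps^8kn$ excuses in total. From now on, only the other offers count as rounds.

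Let the \emph{reserve} $R$ be the union of $k_0=\lceil24\eps k\rceil$ of the classes. The other classes start as \emph{active}. In a \emph{class move}, Painter picks an active class $I$ uniformly at random and colours $I\cap S$. The class ceases to be active, and the vertices of $I\setminus S$ become \emph{leftovers}. This includes any vertices of $I$ that were coloured earlier. In Phase~I she plays as follows.
\begin{itemize}
\item The round is \emph{open} if $|S\cap R|\ge h$. With probability $20\eps$ she makes a \emph{reserve move}, colouring an independent $r$-set in $S\cap R$. Otherwise she makes a class move.
\item The round is \emph{closed} if $|S\cap R|<h$. She excuses $S\cap R$ and makes a class move.
\item A closed round is \emph{thin} if the active classes have on average more than $0.95A$ vertices outside $S$. In a thin round she enlarges $I\cap S$ to an independent subset of $S\setminus R$ that is as large as possible, and colours all of it. The added vertices are \emph{bonus} vertices.
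\end{itemize}
Phase~I stops when at most $\eps^2k$ classes are active, or when there are at least $4\eps Ak$ bonus vertices. In Phase~II she follows Lemma~\ref{lem:safe}.

\step{Step 2: Concentration.}
For $v\notin R$, let the \emph{level} $\ell_t(v)$ be the number of the first $t$ rounds in which $v$ is not offered. Levels are defined for coloured vertices too. Let $m_t$ be the number of active classes after round $t$ of Phase~I. For $x\in\{0,\dots,k\}$ define:
\begin{itemize}
\item $\sigma_t(x)$, the average over the classes active before round $t$ of the number of their vertices $v$ that are not offered in round $t$ and have $\ell_t(v)\le x$;
\item $Y_t(x)$, the average over the classes $I$ active after round $t$ of $\sum_{v\in I}\min\{x,\ell_t(v)\}$;
\item $H_t(x)$, the number of vertices that became leftovers in some round $i\le t$ and had $\ell_i(v)\le x$.
\end{itemize}
Deleting a uniformly random class preserves an average in expectation. Hence $Y_t(x)-\sum_{i\le t}\sigma_i(x)$ is a martingale, with increments of absolute value at most $Ak/m_t\le2A/\eps^2$. The conditional expectation of $H_t(x)-H_{t-1}(x)$ is $\sigma_t(x)$ in a closed round and $(1-20\eps)\sigma_t(x)$ in an open round. These increments lie in $[0,A]$.

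In a thin round, at least half of the active classes have $|I\cap S|\le A/10$. Apply~(ii) to $S\setminus R$, and note that more than $\eps^2k$ classes are active. It follows that the round produces at least $A/5$ bonus vertices with probability at least $1/4$. Phase~I stops after at most $\lceil20\eps k\rceil$ such successes.

By the Azuma--Hoeffding inequality, the following hold during the first $k$ rounds of Phase~I, except with probability $3(k+1)^2\exp(-\eps^8k/8)<1$. There are at most $21\eps k$ reserve moves and at most $101\eps k$ thin rounds, and for all $t$ and $x$,
\begin{align}
\sum_{i\le t}\sigma_i(x)&\le Y_t(x)+\eps^2Ak,\label{eq:Y}\\
H_t(x)&\le(1-20\eps)\sum_{i\le t}\sigma_i(x)+20\eps\sum_{i\le t\text{ closed}}\sigma_i(x)+\eps^2Ak.\label{eq:H}
\end{align}
Assume that these events occur. There are at most $k-k_0$ class moves, so Phase~I lasts at most $k$ rounds, and no vertex runs out of tokens during it.

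\step{Step 3: Phase I ends in a safe position.}
Suppose that Phase~I ends after $t$ rounds, with $m$ active classes, $u$ reserve moves and $y$ closed rounds. We drop the subscript $t$. Put
\[
B=k+g-t=m+(k_0-u)+g.
\]
An uncoloured vertex $v\notin R$ has $B+\ell(v)$ tokens. An uncoloured vertex of $R$ has at least $B+y$ tokens. The number of uncoloured vertices of $R$ is at most
\begin{equation}\label{eq:reserve}
k_0A-ur\le r(k_0-u)+25\eps^2Ak.
\end{equation}
Since $t\le k$, it suffices to prove $N(B+x)\le r(B+x)$ for $0\le x\le k$. Let $M(x)$ count the uncoloured vertices outside $R$ of level at most $x$. Levels never decrease, so $M(x)$ is at most $H(x)$ plus the number of vertices of level at most $x$ in active classes. From~\eqref{eq:Y} and~\eqref{eq:H},
\begin{equation}\label{eq:crude}
H(x)\le Y(x)+2\eps^2Ak\le Ax+2\eps^2Ak.
\end{equation}

First let $x<y$. The reserve does not contribute to $N(B+x)$. Since $k_0-u\ge3\eps k$,
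\[
N(B+x)\le A(m+x)+2\eps^2Ak\le r(m+x)+2\eps Ak+2\eps^2Ak\le r(B+x).
\]

Now let $x\ge y$. We have $\sigma_i(x)\le0.95A$ in closed rounds that are not thin, and $\sigma_i(x)\le A$ in thin rounds. So~\eqref{eq:Y} and~\eqref{eq:H} give
\begin{equation}\label{eq:fine}
H(x)\le(1-20\eps)Ax+19\eps Ay+\eps A\cdot101\eps k+2\eps^2Ak\le rx+103\eps^2Ak.
\end{equation}
We claim that
\begin{equation}\label{eq:M}
M(x)\le r(m+x)+104\eps^2Ak.
\end{equation}
This follows from~\eqref{eq:fine} if $m\le\eps^2k$. It also follows if at least $\eps Am$ vertices in active classes have level above $x$, since at most $rm$ then have level at most $x$.

In the remaining case there are at least $4\eps Ak$ bonus vertices, and $Y(k)\le Ax+\eps Ak$. Every bonus vertex, and every uncoloured vertex outside $R$, lies in an active class or is a leftover. There are $H(k)$ leftovers, so by~\eqref{eq:crude},
\[
M(x)\le Am+H(k)-4\eps Ak\le A(m+x)-3\eps Ak+2\eps^2Ak\le r(m+x).
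\]
This proves~\eqref{eq:M}. Adding~\eqref{eq:reserve} and using $129\eps^2Ak\le rg$, we obtain $N(B+x)\le r(B+x)$.

\step{Step 4: Counting excuses.}
By Lemma~\ref{lem:safe}, the position stays safe in Phase~II, which has at most $n/r\le2k$ rounds. Each round of either phase uses fewer than $h$ excuses. The total, including small offers, is at most $4\eps^8kn+3kh<\Delta z$. So Painter wins the relaxed game, and $\chp(G)\le k+g+3\Delta\le(1+150\eps^2)k$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The range $\lambda>40\log D$ is due to Guo and Wang. We include the short deduction from their online version of the deterministic theorem in~\cite{WZ}.

\begin{lemma}[Guo and Wang~{\cite[Lemma~3.1]{GW}}]\label{lem:GW}
Let $s,t$ be positive integers, and let $G$ be an $n$-vertex graph with a proper colouring into $k$ classes of size at most $s+1$. If every set of at least $t$ vertices contains an independent $s$-set, then $\chp(G)\le k+2\sqrt{(t-1)n}$.
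\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By splitting the sequence, we may assume that one of the following cases holds for all $n$.

\step{Case 1: $\lambda\le40\log D$.}
Proposition~\ref{prop:hyp} and Theorem~\ref{thm:lifting} give the result with $C=150\cdot62^2$.

\step{Case 2: $\lambda>40\log D$.}
Here $p\to1$. Let $s=\max\{1,\lceil2(D-14\log D)/\lambda\rceil-1\}$. By Lemma~\ref{lem:uniform}, with high probability every set of at least $n/D^6$ vertices contains an independent $s$-set. Let $Z$ be the union of the independent $(s+2)$-sets. Since $\lambda(s+2)/2\ge D+6\log D$,
\[
\E|Z|\le n\bigl(ne^{-\lambda(s+2)/2}\bigr)^{s+1}\le2n/D^6.
\]
So $|Z|\le n/D^3$ with high probability. Painter can devote at most $|Z|$ rounds to colouring the vertices of $Z$ one at a time, whenever any of them is offered. Applying Lemma~\ref{lem:GW} to $G-Z$ therefore gives $\chp(G)\le\chi(G)+3n/D^3$. Finally, $\chi(G)\ge(n-|Z|)/(s+1)\ge n/D$.
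\end{proof}

\section{A matching lower bound}\label{sec:lower}

In this section $p$, $\kappa$ and $a$ are as in Theorem~\ref{thm:lower}, so $\lambda>2$. We write $L=\log a$ and $k=n/a$. Condition~\eqref{eq:range} forces $a=(2+o(1))(\log n)/\lambda$. In particular, $e^{\lambda a}=n^{2+o(1)}$ and $\mu_{i+1}/\mu_i=n^{-1+o(1)}$ for $a-L\le i\le a$. Hence
\begin{equation}\label{eq:mu}
\mu_{a+1}\le n^{1-\kappa+o(1)},\qquad \sum_{i=0}^u\mu_{a-i}\le n^{2(u+1)}\quad(0\le u\le L).
\end{equation}

\subsection{The chromatic number}

We need more precision than~\cite{Heckel} states, but in our range the calculation is short. As there, we use Frieze's combination of a second moment bound with concentration~\cite{Frieze}.

\begin{lemma}\label{lem:chi}
With high probability, $\chi(G(n,p))\le k+n^{1-\kappa/5}$.
\end{lemma}

\begin{proof}
Let $N=a\lfloor k\rfloor$, and let $X$ count the ordered partitions of $G(N,p)$ into independent $a$-sets. Fix one ordered partition $\pi$ into $a$-sets, and choose another, $\pi'$, uniformly at random. Then $\E X^2/(\E X)^2$ is the expectation of $\prod_Be^{\lambda\binom{|B|}2}$, where $B$ ranges over the intersections of size at least two between a part of $\pi$ and a part of $\pi'$.

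Write $(a)_i$ for the falling factorial. Since $(N)_v\ge(N/e)^v$, given disjoint sets $B$ lie in prescribed parts of $\pi'$ with probability at most $\prod_B(a)_{|B|}(e/N)^{|B|}$. Summing over the possible collections of sets $B$ and prescribed parts gives
\[
\frac{\E X^2}{(\E X)^2}\le\exp\Bigl(\sum_{i=2}^aT_i\Bigr),\qquad T_i=k^2\binom ai(a)_i\Bigl(\frac eN\Bigr)^ie^{\lambda\binom i2}.
\]
We have $T_2=O(a^2)$ and $T_a\le2k^2e^a/\mu_a\le n^{1-\kappa+o(1)}$. Also $T_{i+1}/T_i=n^{2i/a-1+o(1)}$, so $T_i\le T_2$ for $i\le0.4a$ and $T_i\le T_a$ for $i\ge0.6a$. In between, $T_i\le n^2(ea^2e^{\lambda i/2}/N)^i<1$. Therefore $\Prob(X>0)\ge\exp(-n^{1-\kappa/2})$.

The bounded differences inequality~\cite{McD} shows that $\chi(G(N,p))$ deviates from its mean by at least $s$ with probability at most $2e^{-2s^2/N}$. Taking $s=n^{1-\kappa/4}$, we see that the mean is at most $k+s$, and that $\chi(G(N,p))\le k+2s$ with high probability. The other vertices need fewer than $a$ colours.
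\end{proof}

\subsection{Independent sets of almost maximum size}

An independent set is \emph{$u$-large} if its size lies between $a-u$ and $a$. A \emph{satellite} of a set $I$ is a vertex outside $I$ with at most $a/10$ neighbours in $I$.

\begin{lemma}\label{lem:rigid}
With high probability, the following hold for all integers $0\le u\le L$.
\begin{enumerate}[(a)]
\item There are at most $n^{2u+3}$ sets that are $u$-large.
\item Every $u$-large set has fewer than $5(u+1)$ satellites.
\item Let $k\le|Z|\le ne^{-200\lambda(u+1)}$. Let each of $\mathcal I$ and $\mathcal Q$ be a family of pairwise disjoint $u$-large subsets of $Z$, with $|I\cap Q|<0.9a$ for all $I\in\mathcal I$ and $Q\in\mathcal Q$. Then $|\mathcal I|+|\mathcal Q|<1.4|Z|/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from~\eqref{eq:mu} and Markov's inequality. A given vertex is a satellite of a given $u$-large set with probability at most $(10e)^{a/10}e^{-\lambda(0.9a-u)}\le n^{-1.45}$. The expected number of violations of~(b) is thus at most $\sum_un^{2(u+1)-0.45\cdot5(u+1)}=o(1)$.

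For $s<0.9a$, the expected number of pairs of $u$-large sets sharing exactly $s$ vertices is at most
\[
n^{4(u+1)}\bigl(a^2e^{\lambda s/2}/n\bigr)^s\le n^{4(u+1)-0.09s}.
\]
So in~(c) we may assume that $|I\cap Q|<50(u+1)$ always. Each $Q\in\mathcal Q$ then contains at most $25(u+1)a$ pairs of vertices that lie in a common member of $\mathcal I$.

Fix $z=|Z|$ and count configurations with $\lceil1.4z/a\rceil$ sets in total. By~\eqref{eq:mu} and $n\le e^{\lambda a}$, each set contributes to the expected count a factor of at most
\[
2(z/n)^{a-u}n^{2(u+1)}e^{25\lambda(u+1)a}\le\bigl((z/n)^{0.9}e^{28\lambda(u+1)}\bigr)^a<1.
\]
There are at most $(en/z)^z$ choices of $Z$. The expected count is therefore at most
\[
\bigl(e\,(z/n)^{0.26}e^{40\lambda(u+1)}\bigr)^z\le e^{-z}.
\]
Summing over $z\ge k$ and $u\le L$ proves~(c).
\end{proof}

\subsection{Lister's strategy}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
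The upper bound is a case of Theorem~\ref{thm:main}. For the lower bound, put
\[
x=e^{-200\lambda},\quad\theta=\frac x{10^6},\quad J=\Bigl\lfloor\frac L{800\lambda}\Bigr\rfloor,\quad j=\lfloor\theta J\rfloor,\quad g=\frac{\theta j^2k}{a^2}.
\]
Then $j\to\infty$ and $g=\Theta(n(\log\log n)^2/(\log n)^3)$. Delete all vertices that lie in independent $(a+1)$-sets. By~\eqref{eq:mu}, with high probability the resulting graph $G'$ has $n'\ge n-n^{1-\kappa/2}$ vertices. Assume this and the conclusions of Lemmas~\ref{lem:chi} and~\ref{lem:rigid}. Since $\chp(G)\ge\chp(G')$, it suffices to show that $\chp(G')>n'/a+g$.

Suppose instead that Painter follows a winning strategy on $G'$ with $\lfloor n'/a+g\rfloor$ tokens. The \emph{deficit} of an independent set $Q$ in $G'$ is $\df(Q)=a-|Q|\ge0$.

\step{Step 1: Shrinking the graph.}
Lister offers all uncoloured vertices until their set $U$ has size at most $xn$. Then $|U|>xn-a$, and all vertices of $U$ have the same number $T\le|U|/a+g$ of tokens. Painter would win if he continued in this way, so $G[U]$ is $T$-colourable. Fix such a colouring. It has at most $k$ classes, and their deficits sum to at most $ga$. Call a class \emph{full} if its deficit is at most $j$.

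\step{Step 2: Choosing windows.}
A class of size $a$ has at most four satellites. For each satellite, \emph{protect} four of its neighbours in the class, or all of them if there are fewer than four. In each full class, independently and uniformly at random, choose a sequence of $M=\lfloor(a-j-16)/j\rfloor$ disjoint sets of $j$ unprotected vertices. These are the \emph{windows} of the class. A \emph{selection} is a union of windows, one from each full class.

There are at most $e^{kL}$ ways to choose the indices in a selection. For fixed indices, a given set $Y$ lies in the selection with probability at most $(2j/a)^{|Y|}$. By Lemma~\ref{lem:rigid}(a), the probability that some selection contains at least $0.4a$ vertices from each of $s=\lceil8k/a\rceil$ disjoint $J$-large sets is at most
\[
e^{kL}\bigl(n^{2J+3}\,2^a(2j/a)^{0.4a}\bigr)^s\le e^{kL-saL/4}<1.
\]
Fix windows for which this does not happen.

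Lister now \emph{attacks}. In the $i$th round of the attack, he offers all uncoloured vertices except those in the windows of index $i$ modulo $M$. Call an answer $Q$ of Painter \emph{aligned} with a full class $I$ if $|Q\cap I|\ge0.9a$. The attack stops after $\lfloor xk/2\rfloor$ rounds, or as soon as it has received $f_0=\lceil k/\sqrt a\rceil$ unaligned answers. Its offers are nonempty, since at least $xn/2-a$ vertices remain uncoloured. Afterwards Lister offers all uncoloured vertices until the game ends.

\step{Step 3: Counting deficits.}
Consider all answers given after Step~1, including empty ones. They partition $U$, and each class has at most one aligned answer. Suppose the attack has $t$ rounds, of which $f$ have unaligned answers. Let $F\ge f$ be the total number of unaligned answers, and let $\Sigma$ be the sum of their deficits.

A vertex coloured in the last round was withheld at most $\lceil t/M\rceil$ times. So there are at most $T+t/M+1$ answers. As $a/M\le j+4j^2/a$ and $t\le k$,
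\begin{equation}\label{eq:total}
\sum_Q\df(Q)\le ga+a+ta/M\le tj+6j^2k/a.
\end{equation}

If $Q$ is aligned with $I$, then all vertices of $Q\setminus I$ are satellites of $I$. Call these vertices \emph{imported}. By Lemma~\ref{lem:rigid}(b), there are at most $5(k+ga)\le6k$ imported vertices in total. If $Q$ was moreover given during the attack, then
\begin{equation}\label{eq:aligned}
\df(Q)\ge j-9\df(I).
\end{equation}
To see this, let $W$ be the window of $I$ withheld in that round. If $\df(I)\ge1$, then $|Q|\le|I|-j+5(\df(I)+1)$, which gives~\eqref{eq:aligned}. Now let $|I|=a$. If a satellite in $Q$ has a neighbour in $W$, then it has four protected neighbours, and these lie outside $Q\cup W$. Hence $|Q|\le(a-j-4)+4$. Otherwise $Q\cup W$ is independent, and again $|Q|\le a-j$.

Subtracting~\eqref{eq:aligned} for the $t-f$ aligned answers of the attack from~\eqref{eq:total} yields
\begin{equation}\label{eq:Sigma}
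\Sigma\le jf+15j^2k/a.
\end{equation}
Let $W_0$ be the union of the windows $W$ belonging to these $t-f$ answers. It has $j(t-f)$ vertices and lies in a selection. Each of its vertices is imported or lies in an unaligned answer, so
\begin{equation}\label{eq:Flow}
Fa\ge j(t-f)-6k.
\end{equation}
Call a vertex \emph{stray} if its class has an aligned answer, but the vertex lies neither in that answer nor in $W_0$. For an aligned pair, $|I\setminus Q|\le\df(Q)+|Q\setminus I|$. By~\eqref{eq:total}, the number of stray vertices is therefore at most $jf+6j^2k/a+6k\le7k$.

\step{Step 4: There are few unaligned answers.}

\begin{claim}\label{clm:F}
For $u\in\{0,J\}$ and $u'=\min\{u,j\}$,
\[
F<1000\left(\frac{\Sigma}{u+1}+\frac{ga}{u'+1}+\frac ka\right).
\]
\end{claim}

\begin{proof}
Suppose not. Let $\mathcal Q$ be the family of $u$-large unaligned answers, so that $|\mathcal Q|\ge0.999F$. At most $8k/a\le0.008F$ of them have $0.4a$ or more vertices in $W_0$. Hence the members of $\mathcal Q$ contain at least $0.99F\cdot0.55a\ge0.54Fa$ vertices outside $W_0$. At most $0.001Fa$ of these vertices lie in classes of deficit above $u'$, and at most $7k\le0.007Fa$ are stray.

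Let $\mathcal I$ be the family of classes of deficit at most $u'$ that have no aligned answer. We have shown that these classes contain at least $Fa/2$ vertices, so $|\mathcal I|\ge F/2$. Let $Z$ be the union of the unaligned answers and the members of $\mathcal I$. Every vertex of $Z$ outside the unaligned answers is imported. Thus $k\le|Z|\le Fa+6k\le1.01Fa$, and
\[
|\mathcal I|+|\mathcal Q|\ge1.49F\ge1.4|Z|/a.
\]
The members of $\mathcal I$ are full, so they meet each member of $\mathcal Q$ in fewer than $0.9a$ vertices.

For $u=0$, this contradicts Lemma~\ref{lem:rigid}(c), because $Z\subseteq U$. The claim for $u=0$, together with~\eqref{eq:Sigma} and $f\le f_0$, gives $F=O(jk/\sqrt a)$. So for $u=J$ we have $|Z|=O(jn/\sqrt a)\le ne^{-200\lambda(J+1)}$, and the same contradiction follows.
\end{proof}

Insert~\eqref{eq:Sigma} into Claim~\ref{clm:F} with $u=J$, and use $f\le F$ and $j\le\theta J$. This gives
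\[
F\le1000\theta F+1000(16\theta j+1)k/a,
\]
so $F\le34000\,\theta jk/a<xjk/(10a)$ for large $n$. In particular $f<f_0$, and the attack ran for all $t=\lfloor xk/2\rfloor$ rounds. But then~\eqref{eq:Flow} gives $F\ge xjk/(3a)$, a contradiction.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine, up to a constant factor, the best bound on $\chp/\chi-1$ that depends only on $d$ and holds for all $p$. They leave two questions unanswered.

\medskip
\noindent\textbf{Exact equality.}
Alon, Krivelevich and Sudakov~\cite{AKS} raised the possibility that $\ch(G(n,p))=\chi(G(n,p))$ with high probability. We do not prove this, and we make no claim that Theorem~\ref{thm:main} is sharp for the choice number. Theorem~\ref{thm:lower} shows that the online version of the equality is false. It also shows that any improvement of the error term for $\ch$ over the whole range of $p$ has to use advance knowledge of the lists.

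\medskip
\noindent\textbf{Smaller edge probabilities.}
Our lower bound needs an optimal colouring in which almost every class is essentially a maximum independent set. For fixed $p<1-e^{-2}$, and for $p\to0$, the average class is smaller than this. Painter might then be able to choose a colouring with a cheaper reserve. We have not determined the order of $\chp-\chi$ in these ranges.

\end{document}
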